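# Counting embedded trees from the outside in

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou and Chapuy found product formulas for the number of binary trees, and of other trees embedded in $\mathbb Z$, with a given vertical profile. We prove these formulas by direct counting. The vertices receive their parents one abscissa at a time, from the outermost abscissas inwards, and the number of choices at each abscissa does not depend on the earlier choices. The same count gives their refined formulas under the original hypotheses, and it has a short bijective form.

## 1. Introduction

### The theorem

Let $S\subset\mathbb Z$. An *$S$-ary tree* is a finite unlabelled rooted tree in which every vertex has one slot for each $s\in S$. Each slot is empty or holds one child. The root has abscissa $0$, and the child in slot $s$ of a vertex of abscissa $j$ has abscissa $j+s$. Binary trees are the case $S=\{-1,1\}$.

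An *$S$-embedded Cayley tree* is a rooted tree on $\{1,\dots,n\}$ with an integer abscissa for each vertex. The root has abscissa $0$, and the abscissa of a child minus that of its parent lies in $S$.

A tree has *vertical profile* $(n_i)$ if it has $n_i$ vertices of abscissa $i$ for every $i$. Throughout, $\ell\le0\le r$, the integers $n_\ell,\dots,n_r$ are positive, and all other $n_i$ are zero. Products over $i$ run over $\ell\le i\le r$, and $0^0=1$. Put
$$n=\sum_i n_i,\qquad N_i=\sum_{s\in S}n_{i-s}.$$
As in [3], we assume throughout that
$$\max S=1,\qquad\text{and either }\ \ell=0\ \text{ or }\ \min S=-1. \tag{H}$$

**Theorem 1** (Bousquet-Mélou and Chapuy [3, Theorems 1–4]).

(a) *The number of $S$-ary trees with vertical profile $(n_i)$ is*
$$\frac{n_0}{n_\ell n_r}\binom{N_0}{n_0-1}\prod_{i\ne0}\binom{N_i-1}{n_i-1}.$$

(b) *The number of $S$-embedded Cayley trees with vertical profile $(n_i)$ is*
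$$\frac{n_0}{n_\ell n_r}\,\frac{n!}{\prod_i(n_i-1)!}\prod_i N_i^{\,n_i-1}.$$

The main theorem of [3], on binary trees, is (a) with $N_i=n_{i-1}+n_{i+1}$.

### Earlier proofs

The original proof [3] is a bijection. When $\ell<0$ it splits into four cases, each followed by a second bijection that repairs the numbers of children. The same paper gives other proofs, by multivariate Lagrange inversion and, for (b), by the matrix-tree theorem. Both require evaluating a determinant. Section 8.1 of [3] asks for simpler proofs, especially for negative abscissas and for the refinement by in-types.

The simplest previous proof that we know is due to Bernardi and Morales [2, Sections 2–3]. It reaches (a) in five steps.

1. Relate the numbers of multitype trees with neighbouring degree vectors, using one of two regrafting bijections according to the position of a marked edge.
2. Iterate this relation to reduce the problem to "star trees".
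3. Count star trees, and deduce a multivariate generating function containing a sum over trees on the set of types.
4. Extract its square-free monomials.
5. Observe that under (H) only one tree of types contributes.

Their theorem is more general than Theorem 1, since it also covers step sets for which the sum does not factor. It extends a formula of Knuth [10], of which (b) is a special case. General multitype formulas have also been obtained by Lagrangian methods [8] and by a multivariate ballot theorem [5].

Recently, Dan and Metz-Donnadieu [6] gave a probabilistic proof, for $S\subseteq\{-1,0,1\}$, of the refinements stated in Theorem 3(a),(b) below. They start from a Markov property of labelled Galton–Watson trees [11] and compute the transition kernel and initial law of the chain.

### What is new

The formulas are known. Our contribution is a proof by the product rule, given in full in Section 2. It rests on two choices of order:

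- treat the abscissas from the outside in;
- at each abscissa, first fill the slots that could create a cycle.

In this order every number of choices can be read off. The proof needs no regrafting, recurrence, generating function, determinant, cycle lemma or sum over auxiliary trees. Negative abscissas are handled exactly like positive ones.

Sections 3 and 4 are not needed for Theorem 1. Section 3 derives the four remaining enumeration theorems of [3], and Section 4 turns the count into a bijection with no case distinction. No result from the literature is used in any proof.

The ingredients have classical sources. Counting forests by adding one edge at a time is Pitman's idea [12], and versions with slots appear in [1, 4]. Lemma 2 is a form of the classical count of forests with prescribed degrees, proved in that spirit. Treating one class of vertices at a time goes back to Knuth [10], and the arguments of [6, 11] also proceed level by level.

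## 2. Proof of Theorem 1

A *slot* is a place on a vertex where one child can be attached. In a rooted forest, putting a root into an empty slot creates a cycle (possibly a loop) exactly when the slot lies in the tree of that root.

**Lemma 2.** *Let $R$ be a set of $k\ge1$ roots of a rooted forest. Call a slot* safe *if it lies in a tree whose root is not in $R$.*

(i) *Given $k$ empty slots, exactly $m$ of them safe, there are $m\,(k-1)!$ ways to fill them with the elements of $R$ without creating a cycle.*

(ii) *Given $k-1$ empty slots, none of them safe, there are $(k-1)!$ ways to fill them with distinct elements of $R$ without creating a cycle.*

*Proof.* Fill the unsafe slots first, in a fixed order. This only merges trees rooted in $R$. So each such slot, when its turn comes, lies in a tree rooted at an unused element of $R$, and it accepts every unused element except that one. The numbers of choices are therefore $k-1,k-2,\dots$, which proves (ii). In (i), the $m$ remaining roots then go into the safe slots in any order, for a total of
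$$(k-1)(k-2)\cdots m\cdot m!=m\,(k-1)!. \qquad\square$$

**Building a tree from the outside in.** Let $V$ be the disjoint union of sets $V_i$ of sizes $n_i$, and let $P_i=\bigcup_{s\in S}V_{i-s}$, so that $|P_i|=N_i$. A *tree on $V$* is a tree with vertex set $V$, rooted in $V_0$, in which the parents of the vertices of $V_i$ lie in $P_i$. For $i\ne0$, let $i'=i-\operatorname{sgn}(i)$ be the next abscissa towards $0$. By (H), $V_{i'}\subseteq P_i$.

Start from isolated vertices. At *step $i$*, give the vertices of $V_i$ parents in $P_i$ without creating a cycle. Take the steps in the order
$$r,\ r-1,\ \dots,\ 1,\qquad \ell,\ \ell+1,\ \dots,\ -1,\qquad 0,$$
and at step $0$ leave one vertex without a parent. This produces every tree on $V$ exactly once. We apply Lemma 2 at step $i$ with $R=V_i$.

> **Observation.** At step $i\neq0$, a slot on $u\in P_i$ is safe if and only if $u\in V_{i'}$. At step $0$, no slot is safe.

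Indeed, let $i>0$. The vertices of $V_{i-1}$ are still roots, so their slots are safe. Any other $u\in P_i$ has abscissa at least $i$. All vertices of abscissa greater than $i$ already have parents, and passing to a parent lowers the abscissa by at most $1$. So the line of ancestors of $u$ ends in $V_i$. By (H), the case $i<0$ is the mirror image. At step $0$, all roots lie in $V_0$.

**Proof of (a).** The vertices of an $S$-ary tree are distinguished by their positions. So there are $\prod_i n_i!$ ways to name them, using $V_i$ at abscissa $i$. We count the named trees.

Each vertex of $P_i$ has one slot for a child in $V_i$. At step $i\ne0$ we choose $n_i$ of these $N_i$ slots and fill them. By Lemma 2(i), a chosen set contributes $(n_i-1)!$ for each safe slot it contains. There are $n_{i'}$ safe slots, and each lies in $\binom{N_i-1}{n_i-1}$ of the sets. At step $0$ we choose $n_0-1$ slots and use Lemma 2(ii). Thus, whatever the earlier choices, the number of ways to perform a step is
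$$(n_i-1)!\;n_{i'}\binom{N_i-1}{n_i-1}\quad\text{for } i\ne0,\qquad\quad (n_0-1)!\binom{N_0}{n_0-1}\quad\text{for } i=0 .$$
Multiply these numbers and divide by $\prod_i n_i!$. The factor in front of the binomial coefficients telescopes:
$$\frac1{n_0}\prod_{i\ne0}\frac{n_{i'}}{n_i}=\frac1{n_0}\cdot\frac{n_0}{n_r}\cdot\frac{n_0}{n_\ell}=\frac{n_0}{n_\ell n_r}. \tag{1}$$
This proves (a). $\square$

**Proof of (b).** There are $n!/\prod_i n_i!$ ways to split $\{1,\dots,n\}$ into the sets $V_i$. It remains to count all trees on $V$. Fix a vertex $z_i$ in each $V_i$.

At step $i$, first choose the number $c(u)$ of children in $V_i$ of each $u\in P_i$, and give $u$ that many slots. Each assignment of parents with these multiplicities, with or without cycles, comes from $\prod_u c(u)!$ fillings of the slots.

For $i\ne0$, the number $m\,(n_i-1)!$ in Lemma 2(i) is also the number of all fillings that put $z_i$ in a safe slot. So for each $c$, and hence in total, there are as many cycle-free assignments as maps $V_i\to P_i$ sending $z_i$ into $V_{i'}$. There are $n_{i'}N_i^{\,n_i-1}$ such maps.

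Likewise, $(n_0-1)!$ is the number of all fillings that leave out $z_0$. So step $0$ has as many outcomes as there are maps $V_0\setminus\{z_0\}\to P_0$, namely $N_0^{\,n_0-1}$. Multiply these numbers and use (1). $\square$

**Example.** For binary trees with $(n_{-1},n_0,n_1)=(2,2,1)$, steps $1$, $-1$ and $0$ can be performed in $2$, $2$ and $3$ ways. This gives $12/(2!\,2!\,1!)=3$ trees.

## 3. The refined formulas

For a vertex $u$ of abscissa $i$, let $c^s(u)$ be its number of children of abscissa $i+s$. Write $\mathbf c(u)=(c^s(u))_{s\in S}$ and $\mathbf c!=\prod_s c^s!$. Following [3], the *in-type* of $u$ is $(i;\mathbf c(u))$. If $u$ has a parent, of abscissa $i-s$, its *out-type* is $(i;s)$ and its *complete type* is $(i;s;\mathbf c(u))$.

Let $n(i,\mathbf c)$, $n(i,s)$ and $n(i,s,\mathbf c)$ be the numbers of vertices of these types, and let $\mathbf c_0$ be the vector of the root. In every tree, for all $i\in\mathbb Z$,
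$$n_i=\mathbf 1_{i=0}+\sum_s n(i,s)=\sum_{\mathbf c}n(i,\mathbf c),$$
$$n(i,s)=\sum_{\mathbf c}c^s\,n(i-s,\mathbf c)=\sum_{\mathbf c}n(i,s,\mathbf c),\qquad n(i,\mathbf c)=\mathbf 1_{i=0,\ \mathbf c=\mathbf c_0}+\sum_s n(i,s,\mathbf c).$$
As in [3], prescribed data are assumed to be compatible: they and the coarser data they determine satisfy these identities. Put
$$M=\prod_{i=\ell}^{-1}n(i,-1)\prod_{i=1}^{r}n(i,1).$$

**Theorem 3** ([3, Theorems 5–8]).

(a) *The number of $S$-embedded Cayley trees with given numbers $n(i,s)$ is*
$$\frac{n!\,M}{\prod_i n_i}\prod_{i,s}\frac{n_{i-s}^{\,n(i,s)}}{n(i,s)!}.$$

(b) *The number of $S$-ary trees with given numbers $n(i,s)$ is*
$$\frac{M}{\prod_i n_i}\prod_{i,s}\binom{n_{i-s}}{n(i,s)}.$$

(c) *The number of $S$-embedded Cayley trees with given numbers $n(i,\mathbf c)$ is*
$$\frac{n!\,M\,\prod_i(n_i-1)!}{\prod_{i,\mathbf c}n(i,\mathbf c)!\;(\mathbf c!)^{n(i,\mathbf c)}}.$$

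(d) *Let $\ell=0$ and $0\notin S$. Suppose that $n(i,1)>0$ for $1\le i\le r$, since otherwise there is no tree. The number of $S$-embedded Cayley trees with given $\mathbf c_0$ and given numbers $n(i,s,\mathbf c)$ is*
$$\frac{n!\,\prod_{i,s}n(i,s)!}{\mathbf c_0!\,\prod_{i,s,\mathbf c}n(i,s,\mathbf c)!\;(\mathbf c!)^{n(i,s,\mathbf c)}}\;\prod_{i=1}^r\frac{b_i}{n(i,1)},$$
*where $b_1=c_0^1$ and $b_i=\sum_{\mathbf c}c^1\,n(i-1,1,\mathbf c)$ for $i\ge2$.*

*Proof.* Prescribe $\mathbf c(u)$ for every $u\in V$, compatibly with the profile, and give each $u\in V_j$ exactly $c^s(u)$ slots for children in $V_{j+s}$. By the Observation, step $i\ne0$ has $n(i,\operatorname{sgn} i)$ safe slots. By Lemma 2, the number of trees on $V$ with these vectors is
$$\frac{M\,\prod_i(n_i-1)!}{\prod_{u\in V}\mathbf c(u)!}. \tag{2}$$
Parts (a)–(c) follow by summing (2) over the relevant families $(\mathbf c(u))_{u\in V}$.

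(a) By the multinomial theorem, the sum of $1/\prod_u\mathbf c(u)!$ over the families with the given $n(i,s)$ is $\prod_{i,s}n_{i-s}^{\,n(i,s)}/n(i,s)!$. Multiply by $n!/\prod_i n_i!$ to choose the sets $V_i$.

(b) Exactly $\prod_{i,s}\binom{n_{i-s}}{n(i,s)}$ of these families have all their entries in $\{0,1\}$. Divide by $\prod_i n_i!$ to forget the names.

(c) There are $\prod_i n_i!/\prod_{i,\mathbf c}n(i,\mathbf c)!$ families with the given $n(i,\mathbf c)$. Multiply by $n!/\prod_i n_i!$.

(d) Choose the root and the complete types of the other vertices, in $n!/\prod_{i,s,\mathbf c}n(i,s,\mathbf c)!$ ways. Let $V_{i,s}$ be the set of vertices of out-type $(i;s)$. Give each vertex $u$ of abscissa $i-s$ exactly $c^s(u)$ slots reserved for $V_{i,s}$.

First attach all the sets $V_{i,s}$ with $s<0$. These edges all lead to a parent of larger abscissa, so no cycle can arise. Each set contributes $n(i,s)!$ fillings.

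Then attach $R=V_{i,1}$ for $i=r,\dots,1$. Its slots lie on vertices $u$ of abscissa $i-1$. If $u$ is the chosen root or belongs to $V_{i-1,1}$, it has no parent yet, and its slots are safe. Otherwise $u$ already has a parent of abscissa at least $i$, and its line of ancestors ends in $V_{i,1}$, as in the Observation. So exactly $b_i$ slots are safe, and Lemma 2(i) gives $b_i\,(n(i,1)-1)!$ fillings.

Multiply these numbers and divide by $\prod_u\mathbf c(u)!$ to forget the slots. $\square$

## 4. The bijective form

The proof of Theorem 1(b) shows that, for counting purposes, "no cycle" can be replaced by "the parent of $z_i$ lies in $V_{i'}$". This replacement can be made explicit by the usual device of stringing cycles into a path [7, 9]. The device is also used in [3]. Here we apply it to one abscissa at a time, relative to the forest already built, which removes the need for cases and repairs.

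**Proposition 4.** *There is an explicit bijection between the trees on $V$ and the maps $f:V\setminus\{z_0\}\to V$ such that*
$$f(v)\in P_i\ \text{ for } v\in V_i\setminus\{z_0\},\qquad f(z_i)\in V_{i'}\ \text{ for } i\ne0 .$$
*Under this bijection, every vertex has as many children in each $V_i$ as it has preimages there.*

*Proof.* Add an isolated vertex $*$, meaning "no parent", and put $f(z_0)=*$ and $V_{0'}=\{*\}$. Order each $V_i$ with $z_i$ smallest. We turn $f$ into the parent map $g$ of a tree, following the steps of Section 2.

At step $i$, let $\rho(u)$ be the root of the tree containing $u$ in the current forest. By the Observation, $\rho\circ f$ maps $V_i$ into $V_i\cup V_{i'}$. A choice $g$ of parents for $V_i$ creates a cycle exactly when $\rho\circ g$ has a cycle in $V_i$.

Let $a_1<\dots<a_t$ be the minima of the cycles of $\rho\circ f$ in $V_i$. Let $a_0=z_i$, which lies on none of these cycles. Define
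$$g(a_0)=f(a_1),\quad g(a_1)=f(a_2),\quad\dots,\quad g(a_t)=f(a_0),$$
and let $g=f$ on the rest of $V_i$. If $t=0$, nothing changes.

The path of $\rho\circ g$ from $z_i$ runs through the former cycles in turn, leaves each at its minimum, and then enters $V_{i'}$. So no cycle remains. The $a_j$ are exactly the vertices of this path in $V_i$ that are smaller than all later ones in $V_i$.

Conversely, for any cycle-free $g$, the same rule selects vertices $z_i=a_0<\dots<a_t$ on the path from $z_i$, and $g(a_t)\in V_{i'}$. Shifting their parents back sends $z_i$ into $V_{i'}$. It closes the segment after $a_{j-1}$, up to and including $a_j$, into a cycle with minimum $a_j$, and it creates no other cycle. So the two operations are inverse to each other.

Each step is therefore a bijection, given the forest built before it. Each step only permutes parents among the vertices of $V_i$, which proves the last assertion. $\square$

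In particular, the named $S$-ary trees correspond to the maps that are injective on each $V_i$.

**Remark.** The proofs of Theorem 1(b) and Proposition 4 also apply to trees embedded in a finite rooted tree $\mathcal T$, as in [3, Section 8.3]. There the abscissas are the vertices of $\mathcal T$, whose root we call $0$, and $P_i$ is the union of the $V_j$ over the neighbours $j$ of $i$. Let $i'$ be the parent of $i$ in $\mathcal T$, and take step $i$ before step $i'$. The Observation still holds, because a walk in $\mathcal T$ cannot leave the set of strict descendants of $i$ without visiting $i$. Hence the number of $\mathcal T$-embedded Cayley trees with positive profile $(n_i)$ is
$$\frac{n!}{\prod_i n_i!}\prod_{i\ne0}n_{i'}\prod_i|P_i|^{\,n_i-1}.$$
Since $\prod_{i\ne0}n_{i'}=n_0\prod_i n_i^{\deg(i)-1}$, this proves bijectively the formula of Sportiello quoted in [3].
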